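\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qv}{\langle S\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Integration for typical paths in Banach spaces]{Stochastic integration for typical paths in Banach spaces, with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vovk's outer measure; pathwise stochastic integral; UMD space; Burkholder--Davis--Gundy inequality; optimal constant; pathwise SDE}
\subjclass[2020]{60H05, 60G44, 60H10, 46B09, 91G20}

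\begin{abstract}
Bartl, Kupper and Neufeld constructed continuous stochastic integrals against typical paths in a separable Hilbert space, provided the integral takes values in a finite dimensional space $K$, and they proved a weak Burkholder--Davis--Gundy (BDG) inequality with constant $4$. Continuity for infinite dimensional $K$ was left open. We determine all separable Banach spaces $K$ in which every progressive integrand with pathwise finite $\gamma$-norm has a continuous integral for typical paths. They are the spaces with the decoupling property, which include Hilbert spaces, UMD spaces and $L^1$. We prove weak and strong BDG inequalities for all exponents and show that their optimal constants are those of continuous martingales. The two-sided inequality holds exactly in UMD spaces. In every Hilbert space the optimal replacement for the constant $4$ is twice Catalan's constant, $1.8319\ldots$. We also show that trading in the second-order asset does not change the outer measure, and we solve Lipschitz differential equations in Hilbert spaces for typical paths without restricting their quadratic variation.
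\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with stochastic integrals in infinite dimensions when no probability measure is given. Pathwise constructions of the It\^o integral go back to F\"ollmer~\cite{Fo}. Karandikar~\cite{Ka} and, using medial limits, Nutz~\cite{Nu} gave versions which are valid under all semimartingale measures at once. Vovk~\cite{Vo12} replaced measures by trading: a set of paths is negligible if its indicator can be superhedged at arbitrarily small cost, and what happens outside such a set is said to hold for typical paths. Integrals for typical paths in $\R^d$ were built by Perkowski--Pr\"omel~\cite{PP}, {\L}ochowski--Perkowski--Pr\"omel~\cite{LPP} and Vovk--Shafer~\cite{VS}, for integrands subject to regularity or approximability conditions.

Bartl--Kupper--Neufeld~\cite{BKN} treated paths in a separable Hilbert space $H$. As in their duality theory~\cite{BKN2}, hedging is required only on a prediction set $\Xi$, and the second-order asset $\|\omega\|^2-\langle\omega\rangle$ is traded along with $\omega$. For $L(H,K)$-valued integrands which are limits of simple ones uniformly over $\Xi$, and for $\dim K<\infty$, they obtained a continuous integral with
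\begin{equation}\label{eq:BKN}
\cE\Big(\sup_{t\le T}\|(F\cdot S)_t\|^2\Big)\le 4\sup_{\Xi}\int_0^T\|F\|^2\,d\qv ,
\end{equation}
see \cite[Theorem 2.4]{BKN}. The case of an infinite dimensional Hilbert space $K$ is left open in \cite[Remark 2.6]{BKN}. For paths with $d\langle\omega\rangle/dt\le c$ they gave a second construction and solved Lipschitz equations. Later {\L}ochowski~\cite{Lo} deduced two-sided BDG inequalities for $p\ge1$ from the pathwise inequalities of Beiglb\"ock--Siorpaes~\cite{BS}, and Galane--{\L}ochowski--Mhlanga~\cite{GLM} used them to solve equations with c\`adl\`ag coefficients. These two works concern finitely many real-valued assets, and their superhedges may be formed by transfinitely iterated lower limits.

Under a fixed probability measure, the scope of vector-valued integration is well understood. Integrands are measured by a $\gamma$-radonifying norm. Two-sided estimates hold exactly in UMD spaces, see Garling~\cite{Ga86}, van Neerven--Veraar--Weis~\cite{NVW} and Yaroslavtsev~\cite{Ya}. The upper estimate alone is a decoupling property, see Cox--Veraar~\cite{CV} and Cox--Geiss~\cite{CG}.

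We show that integration for typical paths has the same scope and the same constants, although our superhedges use only the asset $\omega$ and a single lower limit. Theorem~\ref{thm:main} identifies the admissible spaces $K$ and the optimal BDG constants. Theorem~\ref{thm:hilbert} gives \eqref{eq:BKN} for every separable Hilbert space $K$ and every progressive integrand, with the optimal constant $1.8319\ldots$ in place of $4$. Theorem~\ref{thm:qv} shows that the second-order asset is redundant, and Theorem~\ref{thm:sde} treats differential equations.

The proof has two main steps. The first turns inequalities for continuous martingales into trading strategies. It uses Burkholder's value function method, in the pathwise form found in Beiglb\"ock--Nutz~\cite{BN} and Foster--Rakhlin--Sridharan~\cite{FRS}. The second approximates a general integrand by online ridge regression, a method due to Vovk~\cite{Vo01} and Azoury--Warmuth~\cite{AW}. This method is linear in the data, so its error bounds compare covariances and make sense in a Banach space. The rate of approximation depends on the path, which rules out the usual passage to a fast subsequence. Instead, we let all approximations that have accumulated a comparable error follow one common integrand.

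Section~\ref{sec:setup} contains the definitions and the results, and Section~\ref{sec:proofs} the proofs.

\section{Setup and main results}\label{sec:setup}
Throughout, $H\ne\{0\}$ is a separable Hilbert space and $K\neq\{0\}$ is a separable Banach space, both real. Fix an orthonormal basis $(e_i)$ of $H$, and let $\pi_d$ be the projection onto $H_d:=\operatorname{span}\{e_i:i\le d\}$. Adjoints are denoted by $f^\top$, and $Y^*_t:=\sup_{s\le t}\|Y_s\|$.

Fix $T>0$, let $S$ be the coordinate process on $\Omega:=C([0,T],H)$, and put $\mathcal F_t:=\sigma(S_s:s\le t)$. Stopping times and adaptedness refer to $(\mathcal F_{t+})$, or to its trace on a subset of $\Omega$. We write $\omega^t:=\omega(\cdot\wedge t)$. A set of paths is \emph{closed under stopping} if it contains every $\omega^t$ along with $\omega$.

A process $F$ with values in $L(H,K)$ is \emph{progressive} if $Fh$ is progressively measurable for each $h\in H$. It is \emph{simple} if $F=\sum_{i\ge0}f_i1_{(\tau_i,\tau_{i+1}]}$, where $0=\tau_0\le\tau_1\le\cdots$ are stopping times which on each path eventually equal $T$, and each $f_ih$ is $\mathcal F_{\tau_i+}$-measurable. In this case
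\[(F\cdot S)_t:=\sum_if_i(S_{\tau_{i+1}\wedge t}-S_{\tau_i\wedge t}).\]
A simple $F$ is \emph{elementary} if for all $i$ and $\omega$ there is $d$ with $f_i(\omega)=f_i(\omega)\pi_d$. A \emph{capital process} is a process $\lambda+(G\cdot S)$ with $\lambda\in\R$ and $G$ simple with values in $L(H,\R)=H$.

\begin{definition}
For a prediction set $\Xi\subseteq\Omega$ and $X\colon\Omega\to[0,\infty]$ let
\[\cE(X)=\cE_\Xi(X):=\inf\left\{\lambda\ge0:\begin{array}{l}
\text{there are capital processes $V^n$ with $V^n_0=\lambda$}\\
\text{such that $V^n\ge0$ and $\liminf_nV^n_T\ge X$ on $\Xi$}\end{array}\right\}.\]
A set $N$ is \emph{null} if $\cE(1_N)=0$. A property which holds outside a null set holds for \emph{typical paths} in $\Xi$.
\end{definition}

This is the outer measure of \cite{PP}, with a prediction set. Unlike that of \cite{BKN}, it does not presuppose a quadratic variation. To construct one, let $\sigma^m_0:=0$ and
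\begin{gather*}
\sigma^m_{k+1}:=\inf\{t\ge\sigma^m_k:\|S_t-S_{\sigma^m_k}\|\ge2^{-m}\}\wedge T,\\
Q^m_t:=\sum_k(S_{\sigma^m_{k+1}\wedge t}-S_{\sigma^m_k\wedge t})^{\otimes2}.
\end{gather*}
We regard $D^m:=(Q^{m+1}-Q^m,\tr Q^{m+1}-\tr Q^m)$ as a process in the Hilbert sum of the Hilbert--Schmidt operators and $\R$, and set
\[R_t:=(S-S_0)^*_t+\sup_m2^{m/2}(D^m)^*_t,\qquad\Omega_*:=\{R_T<\infty\}.\]
The set $\Omega_*$ is closed under stopping. On it, $Q:=\lim_mQ^m$ and $\qv:=\lim_m\tr Q^m$ exist as uniform limits.

\begin{theorem}\label{thm:qv}
Typical paths belong to $\Omega_*$. If $\tr Q^m$ converges uniformly in time on each path in $\Xi$, then $\cE$ equals the outer measure of \cite[Definition 2.1]{BKN}, in which simple trading in $\mathbb S:=\|S\|^2-\qv$ is allowed as well.
\end{theorem}

\begin{remark}
The formula for $\qv$ displayed in \cite{BKN} contains increments of the norm. We read it with norms of increments, which is what makes $\mathbb S$ a local martingale in \cite[Lemma 3.3]{BKN}.
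\end{remark}

From now on processes are defined on $\Omega_*$, and prediction sets are intersected with $\Omega_*$. We shall see that $dQ=q\,d\qv$ for a predictable process $q$ of nonnegative operators with $\tr q\le1$.

For a nonnegative quadratic form $\Gamma$ on $K^*$ put $\gamma(\Gamma):=(E\|\xi\|^2)^{1/2}$ if $\Gamma$ is the covariance of a centred $K$-valued Gaussian variable $\xi$, and $\gamma(\Gamma):=\infty$ otherwise. This is the Gaussian characteristic of \cite{Ya}. For an interval $J$, an $H$-valued process $f$ and a progressive $F$ define, path by path,
\[|f|_J^2:=\int_J\langle qf,f\rangle\,d\qv,\qquad\Gamma^F_J(x^*):=|F^\top x^*|^2_J,\qquad\gamma_J(F):=\gamma(\Gamma^F_J),\]
and $\gamma_t(F):=\gamma_{(0,t]}(F)$. Thus $\gamma_J(F)$ is the $\gamma$-radonifying norm of $Fq^{1/2}$ on $L^2(J,d\qv;H)$. If $K$ is a Hilbert space, then
\begin{equation}\label{eq:HS}
\gamma_T(F)^2=\int_0^T\tr(FqF^\top)\,d\qv\le\int_0^T\|F\|^2\,d\qv .
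\end{equation}

\begin{definition}\label{def:int}
A progressive $F$ is \emph{integrable on $\Xi$} if there are elementary $F^n$ such that, for typical paths in $\Xi$, we have $\gamma_T(F-F^n)\to0$ and $(F^n\cdot S)$ converges in $C([0,T],K)$. We put $(F\cdot S)_t:=\lim_n(F^n\cdot S)_t$ where this limit exists, and $(F\cdot S)_t:=0$ elsewhere.
\end{definition}

The integral is progressive, and it is continuous for typical paths. Lemma~\ref{lem:unique} shows that it is well defined and linear, and that it extends both the integral of simple integrands and the It\^o integral.

Let $\cN(K)$ be the class of continuous martingales $(N_t)_{t\ge0}$, on arbitrary filtered probability spaces, which start at $0$, take values in a finite dimensional subspace of $K$, and for which $N^*:=N^*_\infty$ and $\gamma(N)$ are bounded. Here $\gamma(N)$ is the Gaussian characteristic of the form $x^*\mapsto[x^*(N)]_\infty$. For $0<p<\infty$ let $w_p,C_p,c_p\in(0,\infty]$ be the least constants such that, for all $N\in\cN(K)$,
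\[E(N^*)^p\le w_p\|\gamma(N)\|_\infty^p,\quad E(N^*)^p\le C_pE\gamma(N)^p,\quad E\gamma(N)^p\le c_pE(N^*)^p.\]
We say that $K$ has the \emph{decoupling property} if $C_2<\infty$. Then $w_p\le C_p<\infty$ for all $p$, see Lemma~\ref{lem:const}. In a UMD space all these constants are finite \cite{Ya}. Conversely, $K$ is UMD if $C_2$ and $c_2$ are finite \cite{Ga86}. The space $L^1(0,1)$ has the decoupling property and is not UMD \cite{CV}.

\begin{theorem}\label{thm:main}
The space $K$ has the decoupling property if and only if every progressive $F$ is integrable on $\{\gamma_T(F)<\infty\}$.

Assume that this is the case. Let $0<p<\infty$, let $F$ be progressive with $\gamma_T(F)<\infty$ for typical paths in $\Xi$, and let $Y:=(F\cdot S)$.
\begin{enumerate}[\rm(i)]
\item For every $\Xi$ we have $\cE\big((Y^*_T)^p\big)\le w_p\sup_\Xi\gamma_T(F)^p$.
\item If $\Xi$ is closed under stopping, then $\cE\big((Y^*_T)^p\big)\le C_p\,\cE\big(\gamma_T(F)^p\big)$.
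\item If $\Xi$ is closed under stopping and $K$ is UMD, then $\cE\big(\gamma_T(F)^p\big)\le c_p\,\cE\big((Y^*_T)^p\big)$.
\end{enumerate}
For given $H$, $K$ and $p$, these are the least constants valid for all such $\Xi$ and $F$. If $K$ is not UMD, then {\rm(iii)} holds with no finite constant.
\end{theorem}

In a UMD space, weakening the convergence in Definition~\ref{def:int} produces no further integrands.

\begin{proposition}\label{prop:nec}
Let $K$ be UMD, $F$ progressive and $F^n$ elementary. Suppose that, for typical paths in $\Xi$, $\sup_n(F^n\cdot S)^*_T<\infty$ and $\Gamma^{F-F^n}_{(0,T]}\to0$ pointwise on $K^*$. Then $\gamma_T(F)<\infty$ for typical paths in $\Xi$.
\end{proposition}

\begin{remark}
The condition on $\Xi$ in (ii) cannot be dropped. Take $H=K=\R$, $F=1$ and $\Xi=\{\qv_T\le1,\ (S-S_0)_T^*\ge a\}$. Then $0<\cE(1)\le1$ by Lemma~\ref{lem:basic}, and $\cE((Y^*_T)^p)\ge a^p\cE(1)\ge a^p\cE(\gamma_T(F)^p)$, where $a$ is arbitrary.
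\end{remark}

For Hilbert spaces and $p\ge2$ we compute $w_p$. Let $B$ be a real Brownian motion and $\beta(p):=\sum_{k\ge0}(-1)^k(2k+1)^{-p}$, so that $\beta(2)$ is Catalan's constant.

\begin{theorem}\label{thm:hilbert}
Let $K$ be a Hilbert space and $p\ge2$. Then
\[w_p=E(B^*_1)^p=2\beta(p)E|B_1|^p.\]
In particular, let $\Xi$ be arbitrary and let $F$ be progressive with $\int_0^T\|F\|^2d\qv<\infty$ for typical paths in $\Xi$. Then $(F\cdot S)$ exists, is continuous for typical paths, and
\begin{equation}\label{eq:catalan}
\cE\Big(\sup_{t\le T}\|(F\cdot S)_t\|^2\Big)\le2\beta(2)\,\sup_\Xi\int_0^T\|F\|^2\,d\qv .
\end{equation}
The constant $2\beta(2)=1.8319\ldots$ is attained for every $H$ and $K$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.4]{BKN} and answers the question in \cite[Remark 2.6]{BKN}. Indeed, for $F$ in the space $\mathcal H^\infty(H,K)$ of that paper there are simple $F^n$ with $\sup_\Xi\int_0^T\|F-F^n\|^2d\qv\le4^{-n}$. Their pointwise limit, set to zero where it does not exist, is progressive and equals $F$ $d\qv$-a.e.\ on each path in $\Xi$. By \eqref{eq:catalan}, its integral is the limit of $(F^n\cdot S)$ in the sense of \cite{BKN}.
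\end{remark}

Finally we turn to differential equations. Let $A$ be a continuous adapted real process of finite variation. For $x\in K$ let $\mu(x)$ and $\sigma(x)$ be progressive processes with values in $K$ and $L(H,K)$. Assume that for some constant $L$, at all $(t,\omega)$,
\begin{equation}\label{eq:lip}
\|\mu(x)-\mu(y)\|+\|\sigma(x)-\sigma(y)\|\le L\|x-y\|,\qquad\|\mu(0)\|+\|\sigma(0)\|\le L .
\end{equation}

\begin{theorem}\label{thm:sde}
Let $K$ be a Hilbert space, $x_0\in K$ and $\Xi=\Omega$, and assume \eqref{eq:lip}. There is a progressively measurable $X$ which, for typical paths, is continuous and satisfies
\[X_t=x_0+\int_0^t\mu_s(X_s)\,dA_s+(\sigma(X)\cdot S)_t,\qquad t\in[0,T].\]
Any two such processes agree for typical paths.
\end{theorem}

The same $X$ then solves the equation on every prediction set.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Properties of $\cE$}
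Let $\mathcal M(\Xi)$ be the set of laws on $\Omega$ which are concentrated on $\Xi$ and make $S-S_0$ a local martingale.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[\rm(a)]
\item $\cE$ is monotone, positively homogeneous and countably subadditive. Changing $X$ on a null set does not affect $\cE(X)$, and $\cE_\Xi(X)=\cE_\Omega(X1_\Xi)$.
\item For $P\in\mathcal M(\Xi)$, null sets are $P$-null, and $E_PX\le\cE(X)$ for measurable $X\ge0$.
\item Let $V^n$ be capital processes starting at $\lambda\ge0$. If $\liminf_n\min_tV^n_t\ge0$ and $\liminf_nV^n_T\ge X$ for typical paths in $\Xi$, then $\cE(X)\le\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Countable subadditivity follows as in \cite[Proposition 3.1]{BKN}, by adding the $n$-th terms of the first $n$ superhedging sequences. Hence $\cE(\infty1_N)=0$ for null $N$. For (c) and the last claim of (a), add $\eps>0$ to each capital process and stop it when it hits zero. Part (b) follows from Fatou's lemma, since nonnegative capital processes are $P$-supermartingales.
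\end{proof}

The next lemma allows us to define strategies on a subset of the paths only.

\begin{lemma}\label{lem:local}
Let $\Omega'\subseteq\Omega$ be closed under stopping. Let $Z$ be an adapted, nondecreasing, left-continuous, $[0,\infty]$-valued process on $\Omega'$ with $Z_0=0$ and $Z_T(\omega^t)=Z_t(\omega)$. If $F^n$ are simple (elementary) on $\{Z_T<\infty\}$, then there are simple (elementary) $\tilde F^n$ on $\Omega'$ with $\tilde F^n=F^n$ on $\{Z_T\le n\}$.
\end{lemma}
\begin{proof}
Let $\zeta_n:=\inf\{t:Z_t>n\}\wedge T$. The map $\omega\mapsto\omega^{\zeta_n}$ takes values in $\{Z_T\le n\}$, is the identity there, and is $\mathcal F_t/\mathcal F_t$-measurable for all $t$. Put $\tilde F^n(\omega):=F^n(\omega^{\zeta_n})$.
\end{proof}

For the strong inequalities we need lower limits to be uniform in time. The proof adapts Doob's upcrossing strategy.

\begin{lemma}\label{lem:unif}
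Let $V^n\ge0$ be capital processes and $s\in[0,T]$. For typical paths,
\[\liminf_n\min_{t\in[s,T]}V^n_t=\inf_{t\in[s,T]}\liminf_nV^n_t .\]
\end{lemma}
\begin{proof}
We may assume $V^n\ge1$. Fix rationals $1<a<b$. Let $N$ be the set on which $\liminf_nV^n_t>b$ for all $t\in[s,T]$, while $\min_{[s,T]}V^n\le a$ for infinitely many $n$. It suffices to show that $N$ is null.

For $l\le n$ define a capital process $W^{l,n}\ge0$ starting at $1$ as follows. From time $s$ on, wait until one of $V^l,\dots,V^n$ is at most $a$. Invest all capital in the first such process until it reaches $b$, and repeat. Call each closed holding interval a round. By continuity there are finitely many rounds, and each completed round multiplies the capital by at least $b/a$.

Fix a path in $N$. Choose $n_j\to\infty$ and $t_j\to t^*$ in $[s,T]$ with $V^{n_j}_{t_j}\le a$. Choose $l$ such that $V^i_{t^*}>b$ and $V^i_T>b$ for all $i\ge l$, and discard the $j$ with $n_j<l$. Then $t_j\ne t^*$, all rounds of $W^{l,n}$ are completed, and $t_j$ lies in a round if $n\ge n_j$.

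Given $r>0$, only finitely many $V^i$ with $i\ge l$ are at most $b$ at a point of $\{t^*-r,t^*+r\}\cap[s,T]$. These all exceed $b$ on a neighbourhood $O_r$ of $t^*$. So, whatever $n$ is, a round meeting $O_r$ contains neither $t^*-r$ nor $t^*+r$. Pass to a subsequence with $t_{j'}\in O_{|t_j-t^*|}$ for all $j'>j$. Then distinct $t_j$ lie in distinct rounds, and $W^{l,n}_T\to\infty$. Thus $N\subseteq\bigcup_l\{\lim_nW^{l,n}_T=\infty\}$, which is null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qv}}
Let $S^m:=\sum_kS_{\sigma^m_k}1_{(\sigma^m_k,\sigma^m_{k+1}]}$. Summation by parts gives
\begin{equation}\label{eq:parts}
Q^m_t=S_t^{\otimes2}-S_0^{\otimes2}-\int_0^t(S^m\otimes dS+dS\otimes S^m).
\end{equation}
Hence $D^m=(F\cdot S)$, where $Fh=(u\otimes h+h\otimes u,2\langle u,h\rangle)$ and $u=S^m-S^{m+1}$. This integrand is simple, say $F=\sum_if_i1_{(\tau_i,\tau_{i+1}]}$, and $\|F\|\le a:=5\cdot2^{-m}$. Expanding both squares along $(\tau_i)$, similarly to \cite[Lemma 3.4]{BKN}, we obtain
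\[\|D^m_t\|^2-a^2\|S_t-S_0\|^2\le(G\cdot S)_t,\]
where $G:=2f_i^\top D^m_{\tau_i}-2a^2(S_{\tau_i}-S_0)$ on $(\tau_i,\tau_{i+1}]$. For $L\in\mathbb N$, stop $a^2L^2+(G\cdot S)$ when $\|S-S_0\|$ reaches $L$ or $\|D^m\|$ reaches $2^{-m/2}$. This shows that $\{(S-S_0)^*_T<L,\ (D^m)^*_T\ge2^{-m/2}\}$ has outer measure at most $25L^22^{-m}$. These bounds are summable in $m$, so $R_T<\infty$ for typical paths.

By Lemma~\ref{lem:local} with $Z=R$ and Lemma~\ref{lem:basic}(c), it is now enough to define superhedging strategies on $\Omega_*$. There, both $Q^m-Q$ and $\tr Q^m-\qv$ are bounded in norm by $4R_T2^{-m/2}$.

The outer measure of \cite{BKN} is clearly at most $\cE$. Conversely, let $\lambda+(F^n\cdot S)+(G^n\cdot\mathbb S)$ superhedge $X$ in the sense of \cite{BKN}, and write $G^n=\sum_ig_i1_{(\tau_i,\tau_{i+1}]}$. Let $m_i$ be the least $m$ with $|g_i|2^{-m/2}\le2^{-n-i}$. Then $\tilde G^n:=\sum_i2g_iS^{m_i}1_{(\tau_i,\tau_{i+1}]}$ is simple. The trace of \eqref{eq:parts} reads $\mathbb S-\mathbb S_0=2(S^m\cdot S)+\tr Q^m-\qv$, so
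\[\big((G^n\cdot\mathbb S)-(\tilde G^n\cdot S)\big)^*_T\le16R_T2^{-n}.\]
Lemma~\ref{lem:basic}(c), applied to $\lambda+((F^n+\tilde G^n)\cdot S)$, gives $\cE(X)\le\lambda$. \qed

\medskip
For $a<b$ let $Q^m_{a,b}$ be the sum of the tensor squares of the increments of $S$ along the partition of $[a,b]$ by the points $\sigma^m_k$. It differs from $Q^m_b-Q^m_a$ only through the interval containing $a$, by at most $4^{1-m}$ in trace norm. Therefore
\begin{equation}\label{eq:rate}
\|Q^m_{a,b}-(Q_b-Q_a)\|\vee\big|\tr Q^m_{a,b}-(\qv_b-\qv_a)\big|\le(8R_T+4)2^{-m/2}.
\end{equation}
In particular $Q_b-Q_a\ge0$, and $\tr(Q_b-Q_a)\le\qv_b-\qv_a$ by Fatou's lemma. Differentiating the entries of $Q$ from the left with respect to $\qv$ yields the process $q$ of Section~\ref{sec:setup}. We put $\Omega_L:=\{R_T\vee\qv_T\le L\}$.

\subsection{Gaussian characteristics}
We use the following standard facts about nonnegative quadratic forms on $K^*$, see \cite[Chapters 6, 7, 9]{HNVW} and \cite[Section 3]{Ya}.
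\begin{enumerate}[(G1)]
\item If $\Gamma\le\Gamma'$, then $\gamma(\Gamma)\le\gamma(\Gamma')$. Moreover $\gamma(\sum_n\Gamma_n)\le\sum_n\gamma(\Gamma_n)$, and $F\mapsto\gamma_J(F)$ is a seminorm.
\item If $\Gamma_n\le\Gamma$, $\gamma(\Gamma)<\infty$ and $\Gamma_n\to0$ pointwise, then $\gamma(\Gamma_n)\to0$.
\item If $K$ has cotype $\kappa<\infty$, then $\sum_n\gamma(\Gamma_n)^\kappa\le C_K\gamma(\sum_n\Gamma_n)^\kappa$. In this case $\Gamma_n\uparrow\Gamma$ implies $\gamma(\Gamma_n)\uparrow\gamma(\Gamma)$, by the Hoffmann-J{\o}rgensen--Kwapie\'n theorem.
\item If $K$ is reflexive and $\Gamma_n\to\Gamma$ pointwise, then $\gamma(\Gamma)\le\liminf_n\gamma(\Gamma_n)$.
\end{enumerate}
By (G1) and (G2), $t\mapsto\gamma_t(F)$ is continuous if $\gamma_T(F)<\infty$. Also $\gamma(fAf^\top)\le\|f\|(\tr A)^{1/2}$ for $f\in L(H,K)$ and nonnegative trace class $A$.

The following is known in essence, see \cite{Ga90,CV,CG}. We include the proof for our class of martingales.

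\begin{lemma}\label{lem:const}
$K$ has the decoupling property if and only if there is $c>0$ with
\begin{equation}\label{eq:W}
P(N^*\ge c)\le\tfrac12\qquad\text{for all $N\in\cN(K)$ with $\gamma(N)\le1$.}
\end{equation}
In this case $C_p<\infty$ for all $p$, and $K$ has finite cotype. Finiteness of $c_p$ does not depend on $p$ either.
\end{lemma}
\begin{proof}
If $C_2<\infty$, then \eqref{eq:W} follows from Chebyshev's inequality. Assume \eqref{eq:W}. Applying it conditionally to the increments of $N$ after successive hitting times gives $P(N^*>jc)\le2^{-j}$ if $\gamma(N)\le1$. Now take any $N\in\cN(K)$. Apply this bound to the increment of $N$ after $\|N\|$ hits $\lambda$, stopped when its characteristic reaches $\lambda/(jc)$. We get
\[P\big(N^*>2\lambda,\ \gamma(N)<\lambda/(jc)\big)\le2^{-j}P(N^*\ge\lambda).\]
Integration yields $(2^{-p}-2^{-j})E(N^*)^p\le(jc)^pE\gamma(N)^p$, and we take $j>p$. The same argument with $N^*$ and $\gamma(N)$ exchanged proves the claim on $c_p$.

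Let $s_i$ be the sign of $B_i-B_{i-1}$, and define a martingale in $\ell^\infty(\{-1,1\}^n)$ by
\[N_t(\epsilon):=\sum_{i\le n}\epsilon_i1_{\{\epsilon_j=s_j\text{ for all }j<i\}}(B_{i\wedge t}-B_{(i-1)\wedge t}).\]
Then $\|N_n\|\ge\sum_i|B_i-B_{i-1}|$, so $E\|N_n\|^2\ge2n^2/\pi$. On the other hand, with independent standard Gaussians $\xi_i$, the characteristic $\gamma(N)$ is at most the $L^2$-norm of $\max_k|\sum_{i\le k}\xi_i|+\max_k|\xi_k|$, hence at most $3\sqrt n$. After localisation, this shows that $C_2<\infty$ prevents $K$ from containing the spaces $\ell^\infty_n$ uniformly. By the Maurey--Pisier theorem, $K$ has finite cotype.
\end{proof}

\subsection{From martingale inequalities to superhedges}
In this subsection $K$ is arbitrary, and $\Psi\colon[0,\infty)^2\to\R$ is a continuous function with
\begin{equation}\label{eq:Psi}
E\Psi(N^*,\gamma(N))\le0\qquad\text{for all }N\in\cN(K).
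\end{equation}

\begin{proposition}\label{prop:transfer}
Let $F$ be elementary, $L\ge1$ and $\eps>0$. There is a capital process $V$ with $V_0=\eps$ such that, on $\Omega_L$,
\[V_t\ge\Psi\big((F\cdot S)^*_t,\gamma_t(F)\big)\qquad\text{whenever }(F\cdot S)^*_t\vee\gamma_t(F)\le L.\]
\end{proposition}
\begin{proof}
Let $\alpha\in(0,1)$ be small, and let $C$ denote constants depending only on $L$.

\emph{Step 1: a discrete game.}
For each $d\ge1$ fix a countable dense set of operators $f\in L(H,K)$ with $f=f\pi_d$. A \emph{label} is a triple $\ell=(i,d,f)$ with $i\in\mathbb N_0$ and $f$ in the $d$-th set. Choose a power $\delta_\ell$ of $1/2$ such that
\[(1+\|f\|)\sqrt d\,\delta_\ell^{1/4}\le\alpha2^{-i}.\]
Consider finitely many labels $\ell=(i,d,f)$ and nonnegative operators $A_\ell,A'_\ell$ on the corresponding $H_d$. Since $A_\ell\le A'_\ell+\|A_\ell-A'_\ell\|\pi_d$, and symmetrically, (G1) gives
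\begin{equation}\label{eq:pert}
\Big|\gamma\Big(\sum_\ell fA_\ell f^\top\Big)-\gamma\Big(\sum_\ell fA'_\ell f^\top\Big)\Big|\le\alpha\sum_\ell2^{-i}\big(\delta_\ell^{-1/2}\|A_\ell-A'_\ell\|\big)^{1/2}.
\end{equation}

A \emph{word} $w$ is a finite sequence of pairs $(\ell_j,z_j)$. Each label $\ell_j=(i_j,d_j,f_j)$ either repeats its predecessor or has a larger first entry. Each $z_j\in H_{d_j}$ has rational coordinates and norm at most $\delta_{\ell_j}$. Put
\[x(w):=\max_k\Big\|\sum_{j\le k}f_jz_j\Big\|,\quad y(w):=\gamma\Big(\sum_j(f_jz_j)^{\otimes2}\Big),\quad v(w):=\sum_j\|z_j\|^2.\]
A word may be extended only if these three numbers are at most $L+1$, so they never exceed $L+2$.

Let $U(w)$ be the supremum of $E\Psi(x(\mathbf w),y(\mathbf w))$ over all random extensions $\mathbf w$ of $w$ given by a finite tree. At each node of such a tree one either stops, or chooses a label and draws $z$ from a finitely supported centred law. The function $U$ is bounded and dominates $\Psi(x,y)$. Concatenating trees shows that
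\[U(w)\ge\sum_kp_kU(w,(\ell,z_k))\]
for every centred law $\sum_kp_k\delta_{z_k}$ on the allowed vectors. So the concave envelope of $z\mapsto U(w,(\ell,z))$ is at most $U(w)$ at $0$, which is an interior point of its domain in $H_d$. A supergradient $h(w,\ell)\in H_d$ at $0$ satisfies
\begin{equation}\label{eq:supergrad}
U(w,(\ell,z))\le U(w)+\langle h(w,\ell),z\rangle\qquad\text{for all allowed }z.
\end{equation}
There are only countably many pairs $(w,\ell)$, so no measurable selection is needed.

\emph{Step 2: $\limsup_{\alpha\to0}U(\emptyset)\le0$.}
Take a random word $\mathbf w$ as above, and put $z_j:=0$ after its end. Realise $z_j$ as a function of the earlier pairs and of $B_j-B_{j-1}$. Let
\[Z_t:=E\Big[\sum_jz_j\Bigm|\mathcal F^B_t\Big],\qquad N_t:=\sum_jf_j(Z_{j\wedge t}-Z_{(j-1)\wedge t}).\]
These are continuous finite dimensional martingales. For $t\in[j-1,j]$, the vector $Z_t-Z_{j-1}=E[z_j\,|\,\mathcal F_t^B]$ lies in $H_{d_j}$ and has norm at most $\delta_{\ell_j}$. Hence $|N^*-x(\mathbf w)|\le\alpha$.

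Fix $i$. The steps with $i_j=i$, if there are any, share one label $\ell$. Let $A_\ell$ be the sum of $z_j^{\otimes2}$ over these steps, and $A'_\ell$ the increment of the matrix bracket of $Z$ over them. By It\^o's formula, $\delta_\ell^{-1}(A_\ell-A'_\ell)$ is an integral against $Z$ whose integrand has norm at most $2$. Its second moment is therefore at most $4Ev(\mathbf w)\le4(L+2)$. By \eqref{eq:pert}, $E|\gamma(N)-y(\mathbf w)|\le C\alpha$.

Stop $N$ when its characteristic reaches $L+3$. The result $\tilde N$ lies in $\cN(K)$. Both $(\tilde N^*,\gamma(\tilde N))$ and $(x(\mathbf w),y(\mathbf w))$ lie in $[0,L+3]^2$, and their coordinates differ by at most $\sqrt\alpha$ outside an event of probability $C\sqrt\alpha$. The claim follows from \eqref{eq:Psi} and uniform continuity.

\emph{Step 3: playing the game along a path.}
Write $F=\sum_iF_i1_{(\tau_i,\tau_{i+1}]}$. At time $\tau_i$ choose the first label $(i,d,f)$, in a fixed enumeration, with $\|F_i-f\|\le\alpha2^{-i}$. Replacing each $F_i$ by this $f$ changes $(F\cdot S)^*_t$ and $\gamma_t(F)$ by at most $C\alpha$ on $\Omega_L$. If $\ell$ is the label of $(\tau_i,\tau_{i+1}]$, subdivide this interval by the points $\sigma^m_k$ with $2^{-m}=\delta_\ell/4$. Let $0=t_0\le t_1\le\cdots$ enumerate all resulting stopping times, without repetition before $T$.

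Start with $w_0:=\emptyset$. On $(t_{j-1},t_j]$, with current label $\ell=(i,d,f)$, hold the position $G:=h(w_{j-1},\ell)$. For $t$ in this interval, $\|S_t-S_{t_{j-1}}\|\le\delta_\ell/2$. Let $z(t)$ be the first rational vector of $H_d$ within distance $2^{-j}\alpha\delta_\ell/(1+\|G\|)$ of $\pi_d(S_t-S_{t_{j-1}})$. Put $w(t):=(w_{j-1},(\ell,z(t)))$ and $w_j:=w(t_j)$. Trading ends if $w_j$ may not be extended. This defines a simple integrand $G$.

The rounding of increments changes $x$, $y$ and $v$ by at most $2\alpha$. By \eqref{eq:rate} and \eqref{eq:pert}, on $\Omega_L$ and as long as trading continues,
\[|x(w(t))-(F\cdot S)^*_t|+|y(w(t))-\gamma_t(F)|\le C\alpha,\qquad v(w(t))\le L+C\alpha .\]
So for small $\alpha$ trading continues while $(F\cdot S)^*_t\vee\gamma_t(F)\le L$. Summing \eqref{eq:supergrad} gives
\[\Psi\big(x(w(t)),y(w(t))\big)\le U(w(t))\le U(\emptyset)+\alpha+(G\cdot S)_t.\]
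By Step 2 and uniform continuity, $V:=\eps+(G\cdot S)$ has the required property if $\alpha$ is small enough.
\end{proof}

Suppose that $F^n$ approximates $F$ as in Definition~\ref{def:int}, and let $Y$ be the limit of $(F^n\cdot S)$. Apply the proposition to $F^n$ with $L=n$ and $\eps=1/n$, and subtract $1/n$. We obtain capital processes $W^n$ with $W^n_0=0$ such that, for typical paths in $\Xi$,
\begin{equation}\label{eq:hedge}
\liminf_n\min_{t\le T}\Big(W^n_t-\Psi\big(Y^*_t,\gamma_t(F)\big)\Big)\ge0 .
\end{equation}

\begin{lemma}\label{lem:unique}
Up to null sets, the integral does not depend on the approximating sequence, is linear, commutes with stopping, and extends the integral of simple integrands. For $P\in\mathcal M(\Xi)$ and $x^*\in K^*$, the process $x^*(F\cdot S)$ is a version of the It\^o integral of $F^\top x^*$.
\end{lemma}
\begin{proof}
For uniqueness it suffices to show that $F=0$ forces $Y=0$. Composing with countably many functionals which separate points, we may assume $K=\R$. Then $\Psi(x,y)=x^2-4y^2$ satisfies \eqref{eq:Psi} by Doob's inequality. So \eqref{eq:hedge} and Lemma~\ref{lem:basic}(c) give $\cE((Y_T^*)^2)=0$. Linearity and the stopping rule follow by adding and stopping approximating sequences.

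A simple $F$ is approximated by $F\pi_n$ on every path, because the range of the path is compact and $Q_T$ has finite trace. Under $P$, the processes $Q$ and $\qv$ are the usual brackets. Hence $\gamma_T(F-F^n)\to0$ a.s.\ implies that $x^*(F^n\cdot S)$ tends to the It\^o integral in probability.
\end{proof}

\subsection{Construction of the integral}
In this subsection $K$ has the decoupling property, and hence some finite cotype $\kappa$. We begin with a modulus of continuity.

\begin{lemma}\label{lem:modulus}
For each $\eps\in(0,1]$ there is $\eta(\eps)>0$ with the following property. Let $G$ be elementary and $L\ge1$. Let $N(G,\eps)$ be the set on which $\gamma_T(G)\le1$ and there are $s<t$ with
\[\gamma_{(s,t]}(G)\le\eta(\eps)\quad\text{and}\quad\|(G\cdot S)_t-(G\cdot S)_s\|>\eps .\]
Then some capital process $V\ge0$ with $V_0\le\eps$ satisfies $V_T\ge1$ on $N(G,\eps)\cap\Omega_L$.
\end{lemma}
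\begin{proof}
Fix $p>\kappa$ and $\eta\in(0,1/2]$. Let $\tau_0:=0$ and $\tau_j:=\inf\{t\ge\tau_{j-1}:\gamma_{(\tau_{j-1},t]}(G)\ge2\eta\}\wedge T$, and put $G^j:=G1_{(\tau_{j-1},\tau_j]}$. By (G3), $\gamma_T(G)\le1$ implies $\tau_J=T$ for a deterministic $J\le C\eta^{-\kappa}$. An interval $(s,t]$ with $\gamma_{(s,t]}(G)\le\eta$ meets at most two of the pieces. If the increment over it exceeds $\eps$, then $(G^j\cdot S)^*_T\ge\eps/4$ for some $j\le J$.

Apply Proposition~\ref{prop:transfer} to $G^j$ and $\Psi(x,y)=x^p-C_py^p$, with initial capital $\eta^p$. Add $C_p(2\eta)^p+\eta^p$, and stop when the capital hits zero or $\|G^j\cdot S\|$ hits $\eps/4$. On $\Omega_L$ the capital does not hit zero, and it ends above $(\eps/4)^p$ if $(G^j\cdot S)^*_T\ge\eps/4$. Sum over $j\le J$ and multiply by $(4/\eps)^p$. The initial capital is at most $C'\eta^{p-\kappa}\eps^{-p}$, which is at most $\eps$ for small $\eta$.
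\end{proof}

Fix a progressive $F$. The process $\gamma_t(F)$ is left-continuous by (G3). It is also adapted. Indeed, by (G3) we may assume that $\|F\|$ is bounded. Apply the Gram--Schmidt procedure in $L^2((0,t],d\qv;H)$ to a fixed total sequence of step functions, keeping zero vectors, and call the result $(u_i)$. By (G3), $\gamma_t(F)$ is the supremum over $n$ of the measurable functions $\gamma(\sum_{i\le n}(\int_0^tFq^{1/2}u_i\,d\qv)^{\otimes2})$.

By Lemma~\ref{lem:local} with $Z_t=\gamma_t(F)$, we may therefore work on $\{\gamma_T(F)<\infty\}$ for the rest of this subsection.

Let $\Theta_m$ be the space of $H_m$-valued functions which are constant on each interval $(jT2^{-m},(j+1)T2^{-m}]$. Put $\|\theta\|_2^2:=T^{-1}\int_0^T\|\theta_s\|^2ds$.

\begin{lemma}\label{lem:ridge}
For each $m\ge1$ and each stopping time $\rho$ there is an elementary $g^{m,\rho}$ such that, for all $x^*\in K^*$ and with $f:=F^\top x^*$,
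\begin{align}
\Gamma^{F-g^{m,\rho}}_{(\rho,t]}(x^*)&\le2\min_{\theta\in\Theta_m}\big(|f-\theta|^2_{(\rho,t]}+2^{-m}\|\theta\|_2^2\big),\qquad t\ge\rho,\label{eq:up}\\
\Gamma^{F-g^{m,0}}_{(0,t]}(x^*)&\ge\min_{\theta\in\Theta_m}\big(|f-\theta|^2_{(0,t]}+2^{-m}\|\theta\|_2^2\big),\qquad t\ge0.\label{eq:low}
\end{align}
Moreover, $\gamma_T(F-g^{m,0})\to0$ on every path.
\end{lemma}
\begin{proof}
Let $(a,b]$ be the part after $\rho$ of a dyadic interval of level $m$. Subdivide it by stopping times $a=t_0\le t_1\le\cdots$, passing to the next one when $\qv$ has grown by $4^{-m}$. For $\theta\in H_m$ let
\[\Lambda_t(\theta):=|f-\theta|^2_{(a,t]}+4^{-m}\|\theta\|^2,\qquad\lambda_t:=\min_{H_m}\Lambda_t.\]
The minimiser of $\Lambda_{t_j}$ is
\[\theta_j=\big(4^{-m}+\pi_m(Q_{t_j}-Q_a)\pi_m\big)^{-1}\int_a^{t_j}\pi_mqf\,d\qv .\]
Let $\xi$ be Gaussian with covariance $\Gamma^F_{(0,T]}$. Each coordinate of $\theta_j$ is linear in $x^*$ and bounded by a multiple of $\|x^*(\xi)\|_{L^2}$. It is thus given by a vector $E[\zeta\xi]\in K$ with scalar $\zeta\in L^2$. Hence $\theta_j=g_j^\top x^*$ for an operator $g_j=g_j\pi_m$ which does not depend on $x^*$. By Pettis' theorem it is $\mathcal F_{t_j+}$-measurable. Put $g^{m,\rho}:=g_j$ on $(t_j,t_{j+1}]$, and $g^{m,\rho}:=0$ up to time $\rho$.

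For $t\in(t_j,t_{j+1}]$ and $\theta\in H_m$ we have, using $\|q\|\le1$,
\begin{align*}
\Lambda_t(\theta)&\ge\lambda_{t_j}+4^{-m}\|\theta-\theta_j\|^2+|f-\theta|^2_{(t_j,t]}\\
&\ge\lambda_{t_j}+|\theta-\theta_j|^2_{(t_j,t]}+|f-\theta|^2_{(t_j,t]}\ge\lambda_{t_j}+\tfrac12|f-\theta_j|^2_{(t_j,t]} .
\end{align*}
Also $\Lambda_t(\theta_j)=\lambda_{t_j}+|f-\theta_j|^2_{(t_j,t]}$. So $|f-\theta_j|^2_{(t_j,t]}$ lies between $\lambda_t-\lambda_{t_j}$ and $2(\lambda_t-\lambda_{t_j})$. Summing over $j$ and over the dyadic intervals gives \eqref{eq:up} and \eqref{eq:low}.

The space $\bigcup_m\Theta_m$ is dense for the seminorm $|\cdot|_{(0,T]}$, as one sees by truncating and then approximating in $L^2(d\qv;H)$. Hence \eqref{eq:up} shows that $\Gamma^{F-g^{m,0}}_{(0,T]}$ tends to zero pointwise. Taking $\theta=0$ shows that it is dominated by $2\Gamma^F_{(0,T]}$. Now apply (G2).
\end{proof}

\begin{proposition}\label{prop:exist}
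$F$ is integrable on $\{\gamma_T(F)<\infty\}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the approximations.}
Choose a decreasing summable sequence $(\eta_k)_{k\ge1}$ with $0<3\eta_{k-1}\le\eta(2^{-k})$ for $k\ge2$. Put
\[r_n(t):=\sup_{m\ge n}\gamma_t(F-g^{m,0}).\]
By Lemma~\ref{lem:ridge}, $r_n$ is adapted, continuous and nondecreasing, $r_n(0)=0$, and $r_n(T)\downarrow0$. Let
\[\rho_{n,k}:=\inf\{t:r_n(t)\ge\eta_k\}\wedge T\quad(1\le k<n),\qquad\rho_{n,0}:=T,\qquad\rho_{n,n}:=0.\]
These stopping times are nonincreasing in $k$ and nondecreasing in $n$. For fixed $k$ they eventually equal $T$ on each path. Thus
\[G^k:=\sum_{m\ge k}g^{m,\rho_{m,k}}1_{(\rho_{m,k},\rho_{m+1,k}]},\qquad F^n:=\sum_{k=1}^nG^k1_{I_{n,k}},\qquad I_{n,k}:=(\rho_{n,k},\rho_{n,k-1}],\]
define elementary integrands.

Let $n\ge k$, $t\ge\rho_{n,k}$ and $\theta\in\Theta_n$. Summing \eqref{eq:up} over $m\ge n$ gives
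\[\Gamma^{F-G^k}_{(\rho_{n,k},t]}(x^*)\le2|f-\theta|^2_{(0,t]}+4\cdot2^{-n}\|\theta\|_2^2.\]
Minimise over $\theta$, and use \eqref{eq:low} and (G1). This yields $\gamma_{(\rho_{n,k},t]}(F-G^k)\le2r_n(t)$. In particular,
\begin{equation}\label{eq:key}
\gamma_T(F-G^k)\le2r_k(T),\qquad\gamma_{I_{n,k}}(F-G^k)\le2\eta_{k-1}\quad(2\le k\le n).
\end{equation}
Let $k_n$ be the largest $k$ with $\rho_{n,k}=T$. Then $k_n\to\infty$, and $I_{n,k}$ is empty for $k\le k_n$. Hence $\gamma_T(F-F^n)\le2\sum_{k\ge k_n}\eta_k\to0$ on every path.

\emph{Step 2: convergence of the integrals.}
Apply Lemma~\ref{lem:modulus} to $G^k-F^j$ with $\eps=2^{-k}$ and $L=j$, and add the capital processes over $l\le k\le j$. Letting $j\to\infty$ shows that the set
\[\liminf_{j\to\infty}\ \bigcup_{k=l}^jN(G^k-F^j,2^{-k})\]
has outer measure at most $2^{1-l}$. So for a typical path there are $l\ge2$ and an infinite set $J\subseteq\mathbb N$ such that the path avoids $N(G^k-F^j,2^{-k})$ whenever $j\in J$ and $l\le k\le j$. By \eqref{eq:key} we may increase $l$ so that $\gamma_T(F-G^k)\le1/2$ for $k\ge l$.

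Fix $n$ with $k_n\ge l$. Let $j\in J$ be so large that $j\ge n$ and $\gamma_T(F-F^j)\le\eta_n\wedge\frac12$. For $k_n<k\le n$ we then have $\gamma_T(G^k-F^j)\le1$ and, by \eqref{eq:key},
\[\gamma_{I_{n,k}}(G^k-F^j)\le3\eta_{k-1}\le\eta(2^{-k}).\]
So the integral of $G^k-F^j$ oscillates by at most $2^{-k}$ on $I_{n,k}$. Since $F^n=G^k$ there,
\[\big((F^n\cdot S)-(F^j\cdot S)\big)^*_T\le2^{-k_n}\qquad\text{for all large }j\in J.\]
Using a common $j$ for two values of $n$ shows that $(F^n\cdot S)$ is a Cauchy sequence in $C([0,T],K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For the optimality statements we have to realise martingales as integrals whose prices are known. We use Vovk's theorem \cite[Theorem 3.1]{Vo12}. Let $E$ be a Borel set of real continuous paths on $[0,\infty)$ starting at $0$. Suppose that $\omega\circ\phi\in E$ implies $\omega\in E$ for every continuous nondecreasing $\phi$ with $\phi(0)=0$. Then $1_E$ can be superhedged, by a countable sum of nonnegative simple capital processes, from any initial capital exceeding the Wiener measure of $E$.

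A \emph{rule} consists of a level $g>0$ and a finite binary tree whose inner nodes carry a vector $x\in K$ and an interval $(-a,b)\ni0$. Along a real path, one holds $x$ until the increment since entering the node leaves $(-a,b)$, and then moves to the corresponding child. One stops at a leaf, or when the running characteristic $\gamma_t$ of the resulting integrand reaches $g$. Applied to $\langle S,e_1\rangle$, a rule gives an elementary $F$ with $\gamma_T(F)\le g$. Applied to $B$, it gives an integral $M\in\cN(K)$. Let $\Xi_1$ be the set of paths in $\R e_1$ starting at $0$. It is closed under stopping.

\begin{lemma}\label{lem:rules}
For every rule,
\[\cE_{\Xi_1}\big(((F\cdot S)^*_T)^p\big)=E(M^*)^p,\qquad\cE_{\Xi_1}\big(\gamma_T(F)^p\big)=E\gamma(M)^p.\]
For $N\in\cN(K)$ and $g>\|\gamma(N)\|_\infty$ there are rules with level $g$ whose martingales $M_n$ are uniformly bounded and satisfy $(M_n^*,\gamma(M_n))\to(N^*,\gamma(N))$ in law.
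\end{lemma}
\begin{proof}
Stop $B$ at the end of the rule and map $[0,\infty]$ onto $[0,T]$. This gives a law in $\mathcal M(\Xi_1)$, so ``$\ge$'' follows from Lemma~\ref{lem:basic}(b). Let $X_t$ be $((F\cdot S)^*_t)^p$ or $\gamma_t(F)^p$, defined in the same way for real paths on $[0,\infty)$. Both $X$ and $R$ commute with continuous time changes. Vovk's theorem therefore applies to the event that $R_t<\infty$ and $X_t>u$ for some $t$. Restricting to paths which are constant after $T$, and using $X_T\le\delta\sum_{j\ge0}1_{\{X_T>j\delta\}}$ with $\delta\downarrow0$, gives ``$\le$''.

For the second claim, give the finite dimensional range space of $N$ a Euclidean norm $|\cdot|$. Let $d_1,d_2,\dots$ be the increments of $N$ between the successive times at which it has moved by $\delta$. Keep the first $J$ of them, where $J$ is so large that they exhaust $N$ with probability at least $1-\delta$. Let $\mathcal G_j$ be the finite $\sigma$-field generated by discretisations of $d_1,\dots,d_j$ into cells of diameter $\delta/J$. Then $d'_j:=E[d_j\,|\,\mathcal G_j]$ are martingale differences on a finite tree, with $|d'_j|\le\delta$ and $|d_j-d'_j|\le\delta/J$.

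Split each step into two-valued steps by asking successively whether the first branch is taken, whether the second is, and so on. A centred two-valued step has values $-ax$ and $bx$, and is realised by an exit of $B$ from $(-a,b)$. We obtain a binary tree whose Brownian integral $M$ passes through a copy of the partial sums of the $d'_j$. It stays within $\delta$ of the last of these sums, so it is bounded uniformly in $\delta\le1$.

If a bounded continuous martingale $Z$ with $Z_0=0$ moves by at most $\delta$ from each sampling time to the next, then It\^o's formula gives
\[E\Big|\sum(\Delta Z)^{\otimes2}-[Z]_\infty\Big|^2\le4\delta^2E|Z_\infty|^2.\]
Apply this to $N$ and to $M$. As $\delta\to0$, the maximum and the matrix bracket of $M$ converge jointly in law to those of $N$. The characteristic is a continuous function of the bracket. Since $g>\|\gamma(N)\|_\infty$, stopping at level $g$ changes $M$ only with vanishing probability.
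\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\emph{Existence.} The decoupling property is sufficient by Proposition~\ref{prop:exist}. Suppose that it fails. Then \eqref{eq:W} fails for every $c$. By scaling and Lemma~\ref{lem:rules}, for each $j\ge1$ there is a rule with level $2^{-j}$ and $P(M^*>1)>1/2$. Shrinking its intervals and enlarging its vectors by the same factor, we may assume that the driving path moves by at most $2^{-j}$.

Let $t_j:=T(1-2^{-j})$, and let $F$ follow the $j$-th rule on $(t_{j-1},t_j]$. Then $\gamma_T(F)\le1$ on $\Omega_*$. Concatenating independent stopped and time-changed Brownian motions gives $P\in\mathcal M(\Omega)$ under which every rule is completed. If $F$ were integrable, Lemma~\ref{lem:unique} would identify its integral on each $[0,t_j]$ with the elementary one. By the Borel--Cantelli lemma, this integral would $P$-a.s.\ oscillate by more than $1$ on infinitely many of the intervals. That contradicts continuity at $T$ and Lemma~\ref{lem:basic}(b).

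\emph{Inequality \rm(i).} Let $a:=\sup_\Xi\gamma_T(F)<a'<\infty$. Choose a continuous $\chi$ with values in $[0,1]$ which equals $1$ on $[0,a]$ and $0$ on $[a',\infty)$. Stopping $N$ when its characteristic reaches $a'$ shows that $\Psi(x,y):=x^p\chi(y)-w_p(a')^p$ satisfies \eqref{eq:Psi}. By \eqref{eq:hedge} and Lemma~\ref{lem:basic}(c), $\cE((Y^*_T)^p)\le w_p(a')^p$. Let $a'\downarrow a$.

\emph{Inequalities {\rm(ii)} and {\rm(iii)}.} For (ii) put $X_t:=(Y^*_t)^p$, $Z_t:=\gamma_t(F)^p$ and $c:=C_p$. For (iii) exchange $X$ and $Z$ and put $c:=c_p$. By \eqref{eq:hedge} there are capital processes $W^n$ starting at $0$ with $\liminf_n\min_t(W^n_t-X_t+cZ_t)\ge0$ for typical paths in $\Xi$.

Let $\lambda>\cE(Z_T)$, and let $V^n\ge0$ start at $\lambda$ and satisfy $\liminf_nV^n_T\ge Z_T$ on $\Xi$. Take $\omega\in\Xi$ for which the convergence in Definition~\ref{def:int} holds. Then $\omega^t\in\Xi$, $Z_T(\omega^t)=Z_t(\omega)$ and $V^n_T(\omega^t)=V^n_t(\omega)$. So $\liminf_nV^n_t(\omega)\ge Z_t(\omega)$ for all $t$. Since $Z$ is continuous and nondecreasing, Lemma~\ref{lem:unif} for rational $s$ gives $\liminf_n\min_t(V^n_t-Z_t)\ge0$ for typical paths in $\Xi$. Lemma~\ref{lem:basic}(c), applied to $cV^n+W^n$, yields $\cE(X_T)\le c\lambda$.

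\emph{Optimality.} Suppose that one of the three inequalities holds with some constant for $\Xi=\Xi_1$ and all rules. By Lemma~\ref{lem:rules}, the corresponding inequality holds on $\cN(K)$ with the same constant; in case (i) let $g\downarrow\|\gamma(N)\|_\infty$. Finally, if $K$ has the decoupling property and is not UMD, then $c_2=\infty$ by \cite{Ga86}, and $c_p=\infty$ by Lemma~\ref{lem:const}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:nec}}]
Fix $a\in\mathbb N$ and let $E_a:=\{\sup_n(F^n\cdot S)^*_T\le a\}$. For $n\ge a$ apply Proposition~\ref{prop:transfer} to $F^n$ with $\Psi(x,y)=y^2-c_2x^2$, $L=n$ and $\eps=1$. Add $c_2a^2$ and stop when $\gamma_t(F^n)$ reaches $n$. On $E_a\cap\Omega_n$ the resulting capital dominates $\gamma_t(F^n)^2\wedge n^2$ at all times. Hence $\cE(1_{E_a}\liminf_n\gamma_T(F^n)^2)\le1+c_2a^2$. So $\liminf_n\gamma_T(F^n)<\infty$ for typical paths in $\Xi$. UMD spaces are reflexive, and (G4) completes the proof.
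\end{proof}

\subsection{Proof of Theorem~\ref{thm:hilbert}}
For $t,m>0$ and $|r|\le m$ let
\[U(t,r,m):=E\Big[\Big(m\vee\sup_{s\le t}|r+B_s|\Big)^2\Big]=m^2+\int_m^\infty2a\,u(t,r,a)\,da,\]
where $u(t,r,a)$ is the probability that $r+B$ leaves $(-a,a)$ by time $t$. Let $\varphi$ and $\bar\Phi$ be the standard normal density and tail function. By the reflection principle,
\[u(t,r,a)=2\sum_{k\ge0}(-1)^k\Big[\bar\Phi\Big(\frac{(2k+1)a-r}{\sqrt t}\Big)+\bar\Phi\Big(\frac{(2k+1)a+r}{\sqrt t}\Big)\Big].\]
Thus $U$ is smooth and even in $r$, it solves $U_t=\frac12U_{rr}$, and $U_m(t,m,m)=0$. Integrating $pa^{p-1}u(1,0,a)$ gives $E(B^*_1)^p=2\beta(p)E|B_1|^p$.

A vector-valued martingale can increase its norm by moving tangentially. The next lemma shows that this never does better than radial motion.

\begin{lemma}\label{lem:radial}
We have $U_r/r\le U_{rr}$ for $0<r\le m$.
\end{lemma}
\begin{proof}
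The function $rU_{rr}-U_r$ vanishes at $r=0$ and has $r$-derivative $rU_{rrr}$. So it suffices to show that $v:=U_{rrr}\ge0$ for $0\le r\le m$. By scaling, $v(t,r,m)=t^{-1/2}v(1,r/\sqrt t,m/\sqrt t)$. Differentiating and integrating by parts gives, with $y_k:=(2k+1)m$,
\begin{equation}\label{eq:v}
\begin{split}
v(1,r,m)=4\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}\Big[&\big(1+y_k(y_k-r)\big)\varphi(y_k-r)\\
&-\big(1+y_k(y_k+r)\big)\varphi(y_k+r)\Big].
\end{split}
\end{equation}
For fixed $m$, the function $v$ solves the heat equation and vanishes at $r=0$. The first term for $k=0$ is nonnegative on $[0,m]$, and the contribution of all other terms to $v(t,\cdot,m)$ tends to $0$ uniformly on $[0,m]$ as $t\downarrow0$. By the minimum principle and scaling, it remains to prove $v(1,m,m)\ge0$ for all $m>0$.

Put $r=m$ in \eqref{eq:v}, and replace $k$ by $-k-1$ in the second terms. We obtain $v(1,m,m)=4\varphi(0)J(m^2)$, where
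\[J(s):=\sum_{k\in\mathbb Z}(-1)^ke^{-2k^2s}\Big(\frac1{(2k+1)^2}+\frac{2ks}{2k+1}\Big).\]
Here $J(0+)=0$, since $\sum_{k\in\mathbb Z}(-1)^k(2k+1)^{-2}=0$ and the remaining part is $O(\sqrt s)$. Termwise differentiation gives
\[J'(s)+\tfrac12J(s)=\sum_{k\in\mathbb Z}(-1)^ke^{-2k^2s}\big(\tfrac12+ks-2k^2s\big)=\tfrac12\vartheta(s)+s\vartheta'(s),\]
where $\vartheta(s):=\sum_{k\in\mathbb Z}(-1)^ke^{-2k^2s}$. By Kolmogorov's formula, $\vartheta(s)$ is the probability that a standard Brownian bridge stays in $[-\sqrt s,\sqrt s]$. So $\vartheta\ge0$ and $\vartheta'\ge0$. Hence $e^{s/2}J(s)$ is nondecreasing, and $J\ge0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hilbert}}]
Let $N\in\cN(K)$ have scalar quadratic variation $\langle N\rangle$ with $\langle N\rangle_\infty=\gamma(N)^2\le1$. On the finite dimensional range space of $N$, the function $x\mapsto U(t,\|x\|,m)$ is of class $C^2$. Its Hessian has eigenvalues $U_{rr}$ and $U_r/r$, so it is at most $U_{rr}$ times the identity by Lemma~\ref{lem:radial}. Since $U_t=\frac12U_{rr}$ and $U_m(t,m,m)=0$, It\^o's formula shows that
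\[U\big(1+\eps-\langle N\rangle_t,\ \|N_t\|,\ m\vee N^*_t\big),\qquad t\ge0,\]
is a supermartingale for all $\eps,m>0$. It dominates $(m\vee N^*_t)^2$. Letting $t\to\infty$ and $\eps\to0$ gives $E(m\vee N^*)^2\le E(m\vee B^*_1)^2$, that is,
\[E\big((N^*)^2-m^2\big)^+\le E\big((B^*_1)^2-m^2\big)^+\qquad\text{for all }m>0.\]
For $p=2$ let $m\to0$, and for $p>2$ integrate against $m^{p-3}dm$. We get $E(N^*)^p\le E(B^*_1)^p$. Brownian motion along a line, stopped at time $1$ and localised, shows that this bound is optimal. This determines $w_p$.

Hilbert spaces satisfy $C_2\le4$ by Doob's inequality. So the existence of the integral and \eqref{eq:catalan} follow from Theorem~\ref{thm:main} and \eqref{eq:HS}. Equality holds for $\Xi=\{\qv_T\le1\}$ and $Fh=\langle h,e_1\rangle x$ with $\|x\|=1$. To see this, apply Lemma~\ref{lem:basic}(b) to the law of $(B_{t/T}e_1)_{t\le T}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sde}}
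As in \cite{BKN,GLM} we use Picard iteration. Call a process \emph{regular} if it is progressively measurable and continuous for typical paths. For regular $X$ let $\mathcal TX$ be the right-hand side of the equation, with the Stieltjes integral set to zero where it does not converge absolutely. By Theorem~\ref{thm:hilbert}, $\mathcal TX$ is defined and regular.

Let $|A|$ be the variation of $A$ and $\rho_u:=\inf\{t:\qv_t+|A|_t>u\}\wedge T$. For regular $X,X'$ and a stopping time $\tau$ put
\[\Delta_u(X,X'):=\big((X-X')^*_{\rho_u\wedge\tau}\big)^2.\]
We use the Cauchy--Schwarz inequality for the drift, and Theorem~\ref{thm:main}(ii) with $C_2\le4$ and \eqref{eq:HS} for the stochastic integral. This gives
\begin{equation}\label{eq:gronwall}
\begin{split}
\cE\big(\Delta_u(\mathcal TX,\mathcal TX')\big)&\le(2u+8)L^2\,\cE\Big(\int_0^u\Delta_v(X,X')\,dv\Big)\\
&\le(2u+8)L^2\int_0^u\cE\big(\Delta_v(X,X')\big)\,dv,
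\end{split}
\end{equation}
provided $\cE(\Delta_u(X,X'))<\infty$. The last step follows from sublinearity and upper Riemann sums, because $\Delta_v$ is nondecreasing in $v$.

Take $\tau=T$, $X^0:=x_0$ and $X^{n+1}:=\mathcal TX^n$. By \eqref{eq:lip} and \eqref{eq:catalan}, $\cE(\Delta_u(X^1,X^0))<\infty$. Iterating \eqref{eq:gronwall} gives $\cE(\Delta_u(X^{n+1},X^n))\le C_u^{n+1}/n!$ for some $C_u<\infty$. So $Z_u:=\sum_n4^n\Delta_u(X^{n+1},X^n)$ satisfies $\cE(Z_u)<\infty$. On each path $\rho_u=T$ for large $u\in\mathbb N$. Hence $X^n$ converges uniformly for typical paths to a regular process $X$, and $\Delta_u(X,X^n)\le4^{1-n}Z_u$. By \eqref{eq:gronwall}, $\cE(\Delta_u(\mathcal TX,X^{n+1}))\to0$. Therefore $X=\mathcal TX$ for typical paths.

If $X'$ is another solution, let $\tau:=\inf\{t\in\mathbb Q\cap[0,T]:\|X_t-X'_t\|>1\}\wedge T$. Then $\cE(\Delta_u(X,X'))\le1$, and \eqref{eq:gronwall} with Gronwall's lemma shows that it vanishes for all $u$. So for typical paths $X=X'$ on $[0,\tau]$, and continuity forces $\tau=T$. \qed

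\end{document}
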